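\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\cp}{\mathbb{C}P^2}
\newcommand{\cpbar}{\smash{\overline{\mathbb{C}P}}^2}
\newcommand{\calo}{\mathcal O}
\newcommand{\swc}{\mathbb{SW}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\TDiff}{\mathrm{TDiff}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\title{Exotic spherical families of diffeomorphisms via mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auckly and Ruberman found $\Z^\infty$ summands in the higher homotopy and homology groups of the diffeomorphism groups of some $4$-manifolds, in the homology of the classifying spaces of their Torelli groups, and in the topologically trivial part of each of these. We give a short proof of their theorem. The families are iterated commutators of isotopies. We show by an elementary argument that the resulting bundles over spheres are homologous to flat bundles over tori, whose Seiberg--Witten invariants are given by a formula of Baraglia and Konno. No new gluing theorem and no new invariant is needed.
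\end{abstract}
\maketitle

\section{Introduction}

Gauge theory distinguishes the smooth and topological categories in dimension four at the level of automorphisms as well as at the level of manifolds. This was discovered by Ruberman~\cite{R1,R2}, who constructed diffeomorphisms that are isotopic to the identity topologically but not smoothly. Auckly and Ruberman~\cite{AR} extended the phenomenon to families with any number of parameters. The purpose of this paper is to give a simpler proof of their main theorem.

Write $\Diff(Z)$ and $\Homeo(Z)$ for the groups of orientation-preserving diffeomorphisms and homeomorphisms of $Z$, and add a superscript $0$ for their identity components. The Torelli group $\TDiff(Z)$ is the kernel of the action of $\Diff(Z)$ on homology. The stabilizer of a $\mathrm{Spin}^c$ structure $\mathfrak s$ and a homology orientation $\calo$ is $\Diff(Z,\mathfrak s,\calo)$.

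\begin{theorem}[{\cite[Theorem 1.1]{AR}}]\label{T:main}
For $p>0$, let $Z^p=(3p+4)\cp\cs(15p+20)\cpbar$. If $0<j\le p$ and $j\equiv p\pmod 2$, then each of the following six groups has a $\Z^\infty$ summand:
\begin{enumerate}
\item $\pi_j(\Diff^0(Z^p))$ and the kernel of its map to $\pi_j(\Homeo^0(Z^p))$;
\item $H_j(\Diff^0(Z^p))$ and the kernel of its map to $H_j(\Homeo^0(Z^p))$;
\item $H_{j+1}(B\TDiff(Z^p))$ and the kernel of its map to $H_{j+1}(B\Homeo(Z^p))$.
\end{enumerate}
For $p=0$, let $Z^0=K3\cs(S^2\times S^2)$. Let $G$ be either $\TDiff(Z^0)$ or $\Diff(Z^0,\mathfrak s,\calo)$ for a suitable $\mathfrak s$, and let $G^{\rm Top}$ be the group of homeomorphisms defined by the same conditions. Then $\pi_0(G)$, $H_0(G)$ and the kernels of their maps to $\pi_0(G^{\rm Top})$, $H_0(G^{\rm Top})$ are not finitely generated. Moreover $H_1(BG)$ and the kernel of its map to $H_1(BG^{\rm Top})$ have $\Z^\infty$ summands.
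\end{theorem}

The statement in~\cite{AR} asserts the existence of such manifolds $Z^p$, and the examples given there for $p>0$ are different from ours. We obtain ours from the following criterion, in which $N$ is the Gompf nucleus of the $K3$ surface.

\begin{theorem}\label{T:criterion}
Let $j>0$, and let $X$ be a closed simply connected $4$-manifold with $b^+(X)\ge2$ that contains $j+1$ disjoint copies of $N$. Suppose that $\sw_X(K)$ is odd for some characteristic class $K$ of formal dimension zero. Then the six groups in \textup{(1)--(3)}, formed for the manifold $X\cs(j+1)(S^2\times S^2)$, have $\Z^\infty$ summands.
\end{theorem}

Several related results are known; see~\cite{K3} for a survey. Baraglia~\cite{Ba} and Lin~\cite{Lin} found $4$-manifolds for which $\pi_1(\Diff)$ is not finitely generated, using loops that are topologically non-trivial. Closer to our method, Konno--Lin~\cite{KL} and Konno~\cite{K2} studied the homology of $B\Diff$ using bundles over tori whose monodromies are supported in different $S^2\times S^2$ summands. They detected these bundles with the gluing formula of Baraglia and Konno~\cite{BK}. That formula does not directly detect a bundle over a sphere of dimension at least two, since the Stiefel--Whitney class appearing in it then vanishes.

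Auckly and Ruberman build their spheres by a recursive commutator construction. To follow the invariants through the recursion, they prove a new gluing theorem in which the two summands vary over different parameter spaces~\cite[\S9]{AR}, and deduce a suspension theorem from it. They also construct invariants of $H_*(\Diff^0)$ from moduli spaces over singular chains.

We keep their commutators, but carry out all the steps inside one manifold. There we place $j+1$ copies $\beta_0,\dots,\beta_j$ of one exotic diffeomorphism, with disjoint supports. For $i<j$, an $S^2\times S^2$ summand borrowed from the next copy provides an isotopy $b_i$ from the identity to $\beta_i$. The spherical family is then
\begin{equation}\label{E:formula}
\alpha(t_0,\dots,t_{j-1})=\big[[\cdots[[b_0(t_0),b_1(t_1)],b_2(t_2)],\dots,b_{j-1}(t_{j-1})],\ \beta_j\big].
\end{equation}
The new step is Proposition~\ref{P:sphere}: \emph{the bundle over $S^{j+1}$ clutched by $\alpha$ is homologous, up to sign, to the bundle over the $(j+1)$-torus with monodromies $\beta_0,\dots,\beta_j$.} Its proof is a change of trivialization. The torus class expands into $2^{j+1}$ terms, and the Baraglia--Konno formula applies to each term as it stands. This replaces the gluing and suspension theorems of~\cite{AR}. The chain-level invariants are replaced by the homology suspension, and elliptic surfaces replace the symplectic geography used there. Each substantial theorem that we quote is also used in~\cite{AR}; the formula of~\cite{BK} appears there for bundles over a circle.

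\begin{remark}
Theorem~\ref{T:criterion} applies equally to spin manifolds, for example to the elliptic surface $X=E(m)$ with $m$ even and $m>j$. We do not reprove the gluing theorem of~\cite{AR}, nor the applications given there to embeddings and to positive scalar curvature.
\end{remark}

\noindent\textbf{Conventions:} Manifolds are smooth and oriented, and $S=S^2\times S^2$. Commutators are $[g,h]=ghg^{-1}h^{-1}$, and are taken pointwise for maps into a group. On a closed simply connected $4$-manifold we identify $H_2$ with $H^2$, and a $\mathrm{Spin}^c$ structure with its first Chern class $c$. Its formal dimension is $d(c)=\frac14(c^2-\sigma)-1-b^+$. A diffeomorphism supported in a piece of a manifold is extended by the identity and keeps its name.

\section{Invariants of bundles}\label{S:inv}

This section collects the gauge theory for families that we use. Throughout, $Z$ is a closed simply connected $4$-manifold.

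\subsection{Konno's classes}
Let $n\ge 1$, and suppose that $b^+(Z)\ge n+2$ and $d(c)=-n$. Evaluation of Konno's characteristic classes~\cite[Theorem 1.1]{K1} gives homomorphisms
\[
\swc_c\colon H_n(B\Diff(Z,c,\calo))\to\Z,\qquad
\swc^{\Z_2}_c\colon H_n(B\Diff(Z,c))\to\Z_2 .
\]
By the \emph{class} of a bundle over a closed oriented manifold we mean the image of the fundamental class under the classifying map. On the class of a smooth bundle over an $n$-manifold, the two homomorphisms count the points of a generic parameterized Seiberg--Witten moduli space, with signs and mod~$2$ respectively. In particular they agree mod~$2$ on such a class when both are defined.

We pass from non-vanishing to summands in the same way as~\cite{AR}.

\begin{lemma}\label{L:summand}
Suppose that $b^+(Z)\ge n+2$. Let $c_1,c_2,\dots$ be distinct characteristic classes with $d(c_q)=-n$, and let $G$ be an open subgroup of $\Diff(Z)$ that fixes $\calo$ and every $c_q$. Let $h\colon A\to H_n(BG)$ be a homomorphism of abelian groups such that $\swc_{c_q}\circ h\neq0$ for every $q$. Then $A$ has a $\Z^\infty$ summand.
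\end{lemma}

\begin{proof}
We first check that for each $x\in H_n(BG)$, only finitely many of the integers $\swc_{c_q}(x)$ are non-zero. By Thom's theorem, a non-zero multiple of $x$ is the class of a smooth bundle over a closed oriented manifold. Fix a fiberwise metric on it, and use perturbations of $C^0$ norm at most $1$. The Weitzenb\"ock formula bounds the $L^2$ norm of the self-dual curvature $F^+$ of every solution, uniformly over the base and independently of $q$. Since $\|F^+\|^2-\|F^-\|^2=4\pi^2c_q^2$ does not depend on $q$, the whole curvature is uniformly bounded in $L^2$. So the classes $c_q$ that admit solutions lie in a bounded, hence finite, subset of $H^2(Z)$.

The maps $\swc_{c_q}\circ h$ therefore define a homomorphism $A\to\bigoplus_q\Z$. Its image is free abelian. The image has non-zero projection to every coordinate, so it is not finitely generated. Thus $A$ surjects onto $\Z^\infty$, and the surjection splits.
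\end{proof}

\subsection{Flat bundles over tori}
Commuting elements $f_0,\dots,f_k$ of a group $G\subset\Diff(Z)$ define a map from the torus $B\Z^{k+1}$ to $BG$. We denote the class of the corresponding bundle by
\[
\{f_0,\dots,f_k\}\in H_{k+1}(BG).
\]
We need the following case of the Baraglia--Konno formula.

\begin{theorem}[{\cite[Theorem 1.1]{BK}}]\label{T:BK}
Let $M$ be a closed simply connected $4$-manifold with $b^+(M)\ge2$, and let $c$ be a characteristic class on $M$ with $d(c)=0$. Let $E$ be a smooth bundle with fiber $\#^nS$ over a closed $n$-manifold $B$, $n\ge1$, whose structure group fixes a ball pointwise. Extend $c$ by zero to $M\cs nS$. Then the mod~$2$ invariant of the fiberwise connected sum of $B\times M$ with $E$, for the class $c$, is
\[
\sw_M(c)\cdot\langle w_n(H^+(E)),[B]\rangle .
\]
Here $H^+(E)$ is a maximal positive definite subbundle of the bundle of real second cohomology groups of the fibers of $E$.
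\end{theorem}

The diagonal $\Delta\subset S$ is a sphere of square $2$. Let $r$ be the reflection in $\Delta$, that is, the Dehn twist along it. This diffeomorphism is supported in a tubular neighborhood $\nu\Delta$ and acts on homology by $x\mapsto x-(x\cdot\Delta)\Delta$. Connected sums with $S$ are always taken away from $\nu\Delta$. Let $r_0,\dots,r_j$ be the copies of $r$ in $M\cs(j+1)S$. For $M$ and $c$ as in Theorem~\ref{T:BK}, we have
\begin{equation}\label{E:torus}
\swc^{\Z_2}_c\{r_0,\dots,r_j\}=\sw_M(c)\pmod 2 .
\end{equation}
Indeed, the $j+1$ diagonals span $H^+(E)$, and $r_i$ reverses the $i$th diagonal and fixes the others. Hence $w_{j+1}(H^+(E))$ is the product of the standard generators of the mod~$2$ first cohomology of the torus, and this product is non-zero. Compare~\cite{K1,KL,K2}, where bundles of this kind are evaluated.

\subsection{Mapping tori}
For a topological group $G$ acting on $Z$ and a map $f\colon Y\to G$, the mapping torus of $f$ is the bundle
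\[
\big(Y\times[0,1]\times Z\big)\big/\,(y,1,z)\sim(y,0,f(y)z)
\]
over $Y\times S^1$. For $f=\mathrm{id}_G$ it is classified by a map $G\times S^1\to BG$. Sending $x$ to the image of $x\times[S^1]$ defines the \emph{homology suspension}
\[
\tau\colon H_k(G)\to H_{k+1}(BG),
\]
which is natural in $G$. For $f\colon S^k\to G$ we abbreviate $\tau(f_*[S^k])$ to $\tau(f)$; this is the class of the mapping torus of $f$. We use two standard properties.
\begin{enumerate}
\item[(a)] $\tau(fg)=\tau(f)+\tau(g)$. The three mapping tori bound a bundle over the product of $S^k$ with a pair of pants.
\item[(b)] If $f$ is based at $1$, then $\pm\tau(f)$ is the class of the bundle over $S^{k+1}$ clutched by $f$. The mapping torus is the pullback of that bundle under the collapse $S^k\times S^1\to S^k\wedge S^1$.
\end{enumerate}
If an element $g\in G$ is regarded as a based map $S^0\to G$, then $\tau(g)=\pm\{g\}$.

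\section{Diffeomorphisms of the stabilized nucleus}\label{S:nucleus}

The diffeomorphisms in this section are a local version of those in~\cite{R1,BK}. Trivializing them stably by an isotopy of spheres is an idea from~\cite{AKMR}; see also~\cite{Au} and~\cite[\S3]{AR}. We include the proofs, since the supports matter for us.

The nucleus $N$ is a regular neighborhood of a cusp fiber and a section in $K3=E(2)$. Fix $q\ge1$, and let $N[q]$ be the result of a logarithmic transform of multiplicity $2q+1$ on a regular fiber $T\subset N$. Both $N$ and $N[q]$ are simply connected, with hyperbolic intersection form and with the same homology sphere as boundary. The class of $T$ in $N$ and the class of the multiple fiber in $N[q]$ are primitive and have square zero~\cite{Go1}. We may therefore identify $H_2(N[q])$ with $H_2(N)$ by an isometry that takes the multiple fiber to $T$. Set $U=N\cs S$.

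\begin{lemma}\label{L:phi}
There is a diffeomorphism $\varphi\colon N[q]\cs S\to U$ that is the identity near the boundary and, under this identification, induces the identity on $H_2$.
\end{lemma}

\begin{proof}
The existence of a diffeomorphism is due to Gompf~\cite{Go2}; we recall the round handle argument (compare~\cite{BS}). Write a neighborhood of $T$ as $S^1\times(S^1\times D^2)$, where the core $\lambda$ of the solid torus is a vanishing cycle. The logarithmic transform is $S^1$ times the $(2q+1)$-framed surgery on $\lambda$. Taking $S^1$ times the trace of this surgery gives a cobordism from $N$ to $N[q]$ with one $2$-handle, attached along $\lambda$, and one $3$-handle. Its middle level is obtained from either end by surgery on a circle. Both ends are simply connected, so the middle level is the connected sum of either end with an $S^2$-bundle over $S^2$. The vanishing disk has framing $-1$, so together with the core of the $2$-handle it forms a sphere on which $w_2$ is $(2q+1)-1\equiv0$. Hence the middle level is $N\cs S$. This is spin, so it is also $N[q]\cs S$.

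Wall's theorem~\cite[Theorem 2 and p.~136]{Wa} says that if $Y$ is a compact simply connected $4$-manifold with indefinite form and homology sphere boundary, then every isometry of $H_2(Y\cs S)$ is induced by a diffeomorphism supported in the interior. Apply it with $Y=N$ to correct the map on homology.
\end{proof}

The manifold $U$ now carries two reflections: its own reflection $r$, and the reflection $r'=\varphi r\varphi^{-1}$ transported from $N[q]\cs S$. They act in the same way on homology. Define
\[
\beta=\beta[q]=r'r^{-1}.
\]

\begin{proposition}\label{P:beta}
The diffeomorphism $\beta$ is isotopic to the identity
\begin{enumerate}
\item through homeomorphisms of $U$ that fix the boundary;
\item through diffeomorphisms supported in the interior of the boundary connected sum $U\natural\,U$, where $\beta$ acts on the first summand.
\end{enumerate}
\end{proposition}

\begin{proof}
A homeomorphism of a compact simply connected $4$-manifold with homology sphere boundary that fixes the boundary and acts trivially on $H_2$ is topologically isotopic to the identity rel boundary~\cite[Corollary C]{OP}. This relative form of the Perron--Quinn theorem gives~(1).

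For (2), write $U\natural\,U=Y\cs S$ with $Y=U\natural\,N$. We use the main theorem of~\cite{AKMRS}: two homologous, non-characteristic embedded spheres with simply connected complements in a simply connected $4$-manifold $Y$ are smoothly isotopic in $Y\cs S$. The spheres $\Delta$ and $\varphi(\Delta)$ in $U\subset Y$ are homologous. Each meets a sphere of square zero transversely in one point, so each is non-characteristic and has simply connected complement. By isotopy extension there is an isotopy $g_t$ of $Y\cs S$, supported in the interior, with $g_0=1$ and $g_1(\Delta)=\varphi(\Delta)$ as oriented spheres. The spaces $\Diff(S^2)$ and $\mathrm{Map}(S^2,SO(2))$ are connected, so by uniqueness of tubular neighborhoods we may arrange that $g_1=\varphi$ on $\nu\Delta$. Then $g_1rg_1^{-1}=r'$, and $[g_t,r]$ is an isotopy from $1$ to $\beta$.
\end{proof}

\section{Commutators, spheres, and tori}\label{S:families}

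This section uses no gauge theory. We first describe the effect of one commutator on homology classes, and then iterate.

\subsection{The class of a commutator}
Let $H\subset G$ be subgroups of $\Diff(Z)$, and suppose that $b\in G$ commutes with every element of $H$. The homomorphism $H\times\Z\to G$ given by $(h,m)\mapsto hb^m$ induces a map $BH\times S^1\to BG$. For $x\in H_k(BH)$, let $x*b\in H_{k+1}(BG)$ be the image of $x\times[S^1]$. Geometrically, $b$ acts fiberwise on any bundle with structure group $H$, and $*\,b$ takes the class of the bundle to the class of the mapping torus of this action. In particular
\begin{equation}\label{E:star}
\{f_0,\dots,f_{k-1}\}*b=\{f_0,\dots,f_{k-1},b\}.
\end{equation}

\begin{lemma}\label{L:commutator}
Let $k\ge1$, and let $F\colon D^k\to G$ restrict to a based map $a\colon S^{k-1}\to H$. Then $[F,b]$ descends to a based map $D^k/S^{k-1}\to G$, and
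\[
\tau([F,b])=\pm\,\tau(a)*b\quad\text{in } H_{k+1}(BG).
\]
\end{lemma}

\begin{proof}
The first assertion holds because $b$ commutes with $H$. Let $P\to S^k$ be the bundle obtained from $D^k_+\times Z$ and $D^k_-\times Z$ by identifying $(x,z)_+$ with $(x,a(x)z)_-$ for $x\in S^{k-1}$. By property~(b), its class in $H_k(BH)$ is $\pm\tau(a)$. So $\pm\tau(a)*b$ is the class of the mapping torus of the automorphism $(x,z)_\pm\mapsto(x,bz)_\pm$ of $P$.

As a bundle with structure group $G$, the bundle $P$ is trivialized by
\[
(x,z)_+\mapsto(x,F(x)z),\qquad (x,z)_-\mapsto(x,z).
\]
In this trivialization the automorphism is $F(x)\,b\,F(x)^{-1}$ over $D^k_+$ and $b$ over $D^k_-$. It is thus the pointwise product $\gamma b$, where $\gamma\colon S^k\to G$ equals $[F,b]$ on $D^k_+$ and $1$ on $D^k_-$. A constant map sends $[S^k]$ to zero, so property~(a) gives $\tau(\gamma b)=\tau(\gamma)=\tau([F,b])$.
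\end{proof}

\subsection{The spherical families}\label{s:spheres}
Let $j\ge0$, and let $X$ be a closed simply connected $4$-manifold containing disjoint copies $N_0,\dots,N_j$ of $N$. Form $Z=X\cs(j+1)S$ by making one connected sum inside each $N_i$. Then $Z$ contains disjoint copies $U_0,\dots,U_j$ of $U$. Let $r_i$, $r_i'$ and $\beta_i$ be the copies of $r$, $r'$ and $\beta[q]$ supported in $U_i$.

The complement of the $U_i$ is connected, because each $\partial U_i$ is. In this complement choose disjoint $1$-handles joining $U_i$ to $U_{i+1}$ for $0\le i<j$. Let $W_i\cong U\natural\,U$ be the union of $U_i$, $U_{i+1}$ and the handle between them. Proposition~\ref{P:beta}(2) gives a path $b_i(t)$ of diffeomorphisms supported in $W_i$, with $b_i(0)=1$ and $b_i(1)=\beta_i$.

Let $V_k$ be the union of $U_0,\dots,U_k$ and the $k$ handles between them. Let $G_k$ be the subgroup of $\TDiff(Z)$ consisting of the elements supported in $V_k$. Then $\beta_k\in G_k$ and $b_k(t)\in G_{k+1}$. Since $V_{k-1}$ is disjoint from $U_k$ and from $W_k$,
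\begin{equation}\label{E:commute}
\text{$G_{k-1}$ commutes with $\beta_k$ and, if $k<j$, with every $b_k(t)$.}
\end{equation}
With $I=[0,1]$, define $F_k\colon I^{k+1}\to G_{k+1}$ for $0\le k<j$, and $\alpha_k\colon I^k\to G_k$ for $0\le k\le j$, by
\begin{align*}
F_0&=b_0, & F_k(t_0,\dots,t_k)&=[F_{k-1}(t_0,\dots,t_{k-1}),\,b_k(t_k)],\\
\alpha_0&=\beta_0, & \alpha_k&=[F_{k-1},\,\beta_k].
\end{align*}
The last map $\alpha[q]=\alpha_j$ is the family~\eqref{E:formula}.

\begin{proposition}\label{P:sphere}
For $j>0$, the map $\alpha[q]$ sends $\partial I^j$ to the identity. The resulting element of $\pi_j(\Diff^0(Z))$ is trivial in $\pi_j(\Homeo^0(Z))$, and
\[
\tau(\alpha[q])=\pm\{\beta_0,\dots,\beta_j\}\quad\text{in }H_{j+1}(B\TDiff(Z)).
\]
\end{proposition}

\begin{proof}
By definition, $F_k$ equals $\alpha_k$ on the face $t_k=1$. We claim that it equals $1$ on every other face, so that $F_k(\partial I^{k+1})\subset G_k$. The claim holds on the face $t_k=0$ because $b_k(0)=1$, and this settles the case $k=0$. On the remaining faces, $(t_0,\dots,t_{k-1})$ lies in $\partial I^k$. There $F_{k-1}$ takes values in $G_{k-1}$ by induction, so it commutes with $b_k(t_k)$ by~\eqref{E:commute}. This proves the claim.

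For $1\le k\le j$ we may therefore apply Lemma~\ref{L:commutator} with $H=G_{k-1}$, $G=G_k$, $b=\beta_k$ and $F=F_{k-1}$. By the claim, the restriction of $F$ to the boundary represents $\alpha_{k-1}$. We conclude that $\alpha_k$ sends $\partial I^k$ to $1$, and that $\tau(\alpha_k)=\pm\tau(\alpha_{k-1})*\beta_k$. Starting from $\tau(\alpha_0)=\pm\{\beta_0\}$ and using~\eqref{E:star}, we get $\tau(\alpha_k)=\pm\{\beta_0,\dots,\beta_k\}$ in $H_{k+1}(BG_k)$. The case $k=j$ gives the stated formula. The image of $\alpha_j$ is connected and contains $1$, so it lies in $\Diff^0(Z)$.

Finally, Proposition~\ref{P:beta}(1) gives a path $h_s$ from $\beta_j$ to $1$ of homeomorphisms supported in $U_j$. These commute with $G_{j-1}$. Hence $[F_{j-1},h_s]$ is a homotopy rel $\partial I^j$ from $\alpha_j$ to the constant map.
\end{proof}

\section{Evaluation of the invariants}\label{S:calculation}

We keep the notation of Section~\ref{s:spheres}, with $j\ge0$. Assume now that $b^+(X)\ge2$, and that $K$ is a characteristic class on $X$ with $d(K)=0$ and $\sw_X(K)$ odd. Let $T_i$ be the fiber class of $N_i$.

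The group $H_2(N)$ is spanned by two embedded tori of square zero, namely the fiber and the smoothed union of the fiber and the section. By the adjunction inequality, every basic class of $X$ is therefore orthogonal to every $H_2(N_i)$. It follows that the classes
\[
c_q=K+2q\,(T_0+\dots+T_j),\qquad q\ge1,
\]
satisfy $c_q^2=K^2$. They are distinct and characteristic, and on $Z$ they have $d(c_q)=-(j+1)$. Since $b^+(Z)\ge j+3$, their invariants are defined in degree $j+1$.

\begin{proposition}\label{P:odd}
For the diffeomorphisms $\beta_i$ built from $\beta[q]$, the integer $\swc_{c_q}\{\beta_0,\dots,\beta_j\}$ is odd.
\end{proposition}

\begin{proof}
It suffices to compute $\swc^{\Z_2}_{c_q}$. We may thus work in $\Diff(Z,c_q)$, which contains all the $r_i$ and $r_i'$. Let $\Gamma_i$ be the discrete group generated by $r_i$ and $r_i'$. These groups commute with one another. For $f_i\in\Gamma_i$, the class $\{f_0,\dots,f_j\}$ is the image of the cross product of the classes $[f_i]\in H_1(B\Gamma_i)$. Since $[\beta_i]=[r_i']-[r_i]$, expanding the cross product gives
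\begin{equation}\label{E:expand}
\{\beta_0,\dots,\beta_j\}=\sum_{J\subset\{0,\dots,j\}}\pm\{r_0^J,\dots,r_j^J\},
\qquad
r_i^J=\begin{cases}r_i'&\text{if } i\in J,\\ r_i&\text{if } i\notin J.\end{cases}
\end{equation}

Let $X_J$ be obtained from $X$ by replacing $N_i$ with $N[q]$ for each $i\in J$. It is simply connected, and we identify $H_2(X_J)$ with $H_2(X)$ as in Section~\ref{S:nucleus}. Using $\varphi$ on the pieces indexed by $J$ and the identity elsewhere, we get a diffeomorphism $X_J\cs(j+1)S\to Z$. It preserves $c_q$ and carries the standard reflections to $r_0^J,\dots,r_j^J$. So by~\eqref{E:torus} and~\eqref{E:expand},
\[
\swc_{c_q}\{\beta_0,\dots,\beta_j\}\equiv\sum_J\sw_{X_J}(c_q)\pmod 2 .
\]

A logarithmic transform of multiplicity $2q+1$ in a cusp neighborhood, with multiple fiber $f$, multiplies the series $\sum_c\sw(c)\,e^c$ by $\sum_{|\ell|\le q}e^{2\ell f}$; see~\cite[\S8]{FS}. Thus, mod~$2$,
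\[
\sum_c\sw_{X_J}(c)\,e^{c}=\Big(\sum_L\sw_X(L)\,e^{L}\Big)\prod_{i\in J}\ \sum_{|\ell|\le q}e^{2\ell T_i}.
\]
Each basic class $L$ has zero component in every $H_2(N_i)$, whereas $c_q$ has component $2qT_i\neq0$. Hence the coefficient of $e^{c_q}$ vanishes unless $J=\{0,\dots,j\}$. In that case it is $\sw_X(K)$, which is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
The Hurewicz map and the homology suspension give homomorphisms
\[
\pi_j(\Diff^0(Z))\longrightarrow H_j(\Diff^0(Z))\overset{\tau}{\longrightarrow}H_{j+1}(B\TDiff(Z)).
\]
These are compatible with the corresponding maps for homeomorphisms. By Proposition~\ref{P:sphere}, the element $\alpha[q]$ and its two images therefore lie in the three kernels. By Propositions~\ref{P:sphere} and~\ref{P:odd}, we have $\swc_{c_q}(\tau(\alpha[q]))\neq0$ for every $q$. Now apply Lemma~\ref{L:summand} with $G=\TDiff(Z)$, taking $A$ to be each of the six groups in turn.
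\end{proof}

It remains to find one manifold that satisfies the criterion in all the required degrees.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The surface $E(2)$ contains three disjoint copies of $N$, one of which is the nucleus of its elliptic fibration~\cite{GM}. The surface $E(m)$ is a fiber sum of $\lfloor m/2\rfloor$ copies of $E(2)$ and at most one copy of $E(1)$. The other two nuclei in each $E(2)$ survive the fiber sums, so $E(m)$ contains at least $m-1$ disjoint copies of $N$.

Let $0<j\le p$ with $j\equiv p\pmod 2$, and set
\[
m=\tfrac12(3p+4-j),\qquad X=E(m)\cs4j\,\cpbar .
\]
Then $m\ge j+2$, so $X$ contains $j+1$ disjoint nuclei. It is a K\"ahler surface with $b^+=2m-1>1$, so its canonical class has formal dimension zero and invariant $\pm1$. We have the standard diffeomorphisms
\[
S\cs\cpbar\cong\cp\cs2\cpbar,\qquad E(m)\cs\cp\cong2m\,\cp\cs(10m-1)\cpbar,
\]
the second of which is due to Mandelbaum and Moishezon~\cite{Mo}. They give
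\[
X\cs(j+1)S\cong(2m+j)\cp\cs(10m+5j)\cpbar=Z^p .
\]
Theorem~\ref{T:criterion} now proves (1)--(3).

For $p=0$, take $X=E(2)$, $K=0$ and $j=0$, so that $Z=Z^0$ and $c_q=2qT_0$. Let $\mathfrak s$ be the $\mathrm{Spin}^c$ structure with first Chern class $2T_0$. Both choices of $G$ fix $\calo$ and every $c_q$, and both contain the diffeomorphisms $\beta[q]$. These are topologically isotopic to the identity by Proposition~\ref{P:beta}, and $\swc_{c_q}\{\beta[q]\}\neq0$ by Proposition~\ref{P:odd}. Hence Lemma~\ref{L:summand} applies to $H_1(BG)$ and to its kernel. Using $\tau$ and the elements $[\beta[q]]-[1]$, it applies to $H_0(G)$ and to its kernel. It also applies to the abelianizations of $\pi_0(G)$ and of its kernel, so neither of these two groups is finitely generated.
\end{proof}

\end{document}
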